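\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\gst}{g_{\mathrm{st}}}
\newcommand{\gstt}{g_{\mathrm{st}}^{\mathrm{top}}}
\newcommand{\gt}{g_4^{\mathrm{top}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{Knots of Stable Four--Genus Less Than One Half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

The {\em four--genus} $g_4(K)$ of a knot $K\subset S^3$ is the least genus
of a smooth, compact, connected, oriented surface in $B^4$ with boundary
$K$. Allowing locally flat surfaces gives the topological four--genus
$\gt(K)\leq g_4(K)$. Write $nK$ for the connected sum of $n$ copies of
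$K$. Both genera are subadditive, so the limits
\[ \gst(K)=\lim_{n\to\infty}\frac{g_4(nK)}{n},\qquad
   \gstt(K)=\lim_{n\to\infty}\frac{\gt(nK)}{n} \]
exist, and each is the infimum of its sequence. These are the smooth and
topological {\em stable four--genera}, introduced by Livingston
\cite{Liv}. Each vanishes on knots of finite concordance order and gives a
seminorm on the corresponding concordance group tensored with $\mathbb Q$.
In this paper we study how small a positive stable four--genus can be.

A knot whose signature function is non--zero away from the roots of its
Alexander polynomial has stable four--genus at least one. Livingston used
Casson--Gordon invariants to find, for each $\eps>0$, a knot with
$1/2-\eps\leq\gst(K)\leq 1/2$. He then asked whether there is a knot with
\[ 0<\gst(K)<1/2. \]
He related this to the search for torsion of order greater than two in the
concordance group, and posed as well the problem of finding a knot with
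$g_4(3K)=1$ and $g_4(2K)\geq 2$ \cite{Liv}. Iltgen later gave a general
Casson--Gordon lower bound for $\gst$, and showed that it is positive for
every twist knot of infinite order \cite{Il}. Miller found knots of order
two with arbitrarily large four--genus \cite{Mi}, so $g_4(2K)$ can be far
below $g_4(K)$. To our knowledge both of Livingston's questions have
remained open in both categories.

We answer both. For every $\eps>0$ we construct an algebraically slice knot
$K$ such that
\[ \tfrac13-\eps\leq\gstt(K)\leq\gst(K)\leq\tfrac13 \]
and such that $K$, $2K$ and $3K$ have four--genus $1$, $2$ and $1$, smoothly
and topologically. More generally, we find knots for which these three
genera are $m$, $2m$ and $m$, for any $m\geq1$. For each odd $k\geq3$ we
also find knots whose stable four--genus is as close as we please to
$(k-1)(k-2)/2k$. It follows that the values of the stable four--genus are
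dense modulo one, and so have no common denominator.

The first section describes the knots and proves the upper bounds. They are
pretzel knots with $k$ columns, in which a knot is tied in each column.
When $k$ copies are stacked, each rotated one step from the last, the
columns cancel.

The lower bounds occupy the second section. The idea comes from Tamulis's
proof that certain twist knots have infinite concordance order \cite{Ta}.
He row reduces a metabolizer of $nK$ to obtain a character with prescribed
values on half of the summands, and the Casson--Gordon signatures of those
summands outweigh all the other terms. For our knots the other terms can
cancel the prescribed ones. We therefore prescribe only a small random set
of the pivot coordinates. This either gives a large signature, or shows
that nearly all of the terms cancel in groups of $k$, and in the second case
a dimension count bounds the genus. As in \cite{Liv} and \cite{Il}, the link
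between signatures and genus is a theorem of Gilmer \cite{Gi}.

We note that the stable four--genus of our knots is determined only to
within $\eps$. We do not know whether there are positive values close to
zero, nor whether a knot of infinite order can have stable four--genus
zero.

\section{Pretzel Knots with Knotted Columns}

All knots, tangles and surfaces in this section are smooth and oriented,
and $-K$ is the reversed mirror image of $K$. Let $\one$ be the tangle in
$D^2\times[0,1]$ made of two vertical arcs, the left one directed up and the
right one directed down. A {\em column} is a tangle with the same oriented
boundary as $\one$; it may have closed components. The product
$\alpha\beta$ is formed by putting $\alpha$ on top of $\beta$. The column
$\bar\alpha$ is the reflection of $\alpha$ in the horizontal midplane, with
its orientation reversed.

For a knot $J$, let $b(J)$ be the column obtained by tying the two arcs of
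$\one$, as an untwisted band, in the knot $J$. We have
\begin{equation}\label{central}
b(J)\,b(J')=b(J\#J'),\qquad b(J)\,\alpha=\alpha\,b(J).
\end{equation}
For the second equation, shrink $\alpha$ and slide it along the band. If $J$
is slice, then two parallel copies of a concordance show that $b(J)$ is
concordant to $\one$ relative to its boundary.

Given columns $\alpha_1,\dots,\alpha_k$, arrange them in this cyclic order
around a vertical cylinder. Join the top right end of each column to the top
left end of the next, and do the same at the bottom. The result is an
oriented link $P(\alpha_1,\dots,\alpha_k)$. It is unchanged by a cyclic
permutation of the columns, and $P(\one,\dots,\one)$ is the $k$--component
unlink.

Fix an odd integer $k\geq3$ and a prime $p>\max(k,5)$. Let $\rho$ be the
rational tangle with fraction $2/p$. One of its arcs joins the two top ends
and the other joins the two bottom ends, so $\rho$ can be oriented as a
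column. Closing $\rho$ with a vertical arc on each side gives a twist knot
$A$ of determinant $p$. Put
\[ (\rho_1,\rho_2,\dots,\rho_k)
   =(\rho,\bar\rho,\rho,\bar\rho,\dots,\rho,\bar\rho,\one). \]
Then $R=P(\rho_1,\dots,\rho_k)$ is a knot. The two arcs of the last column
close off the row formed by the others, so $R$ is the connected sum of
$(k-1)/2$ copies of $A\#{-A}$. The knots we study are
\[ K(J_1,\dots,J_k)=P\big(b(J_1)\rho_1,\dots,b(J_k)\rho_k\big). \]
Let $\eta_j$ be the boundary of the top disk of the $j$th column of $R$. The
$\eta_j$ form an unlink, and each has linking number zero with $R$. The knot
$K(J_1,\dots,J_k)$ is the satellite of $R$ with companion $J_j$ along
$\eta_j$. It therefore shares a Seifert matrix with $R$, and is
algebraically slice.

To keep track of genus, we say that a link or column $L$ {\em descends to
$L'$ at cost $c$} if there is a cobordism $S$ from $L$ to $L'$ such that
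every component of $S$ meets $L$ and the Euler characteristic of $S$ is $c$
less than that of $L$. For columns, $S$ is required to be a product over the
four endpoints. Descents can be composed, and their costs add. An oriented
saddle move has cost $1$, a concordance has cost $0$, and the $k$--component
unlink descends to the empty link at cost $-k$. If a knot descends to the
empty link at cost $c$, then it bounds a connected surface of genus
$(c+1)/2$ in $B^4$.

\begin{lem}\label{fold}
The columns $\rho\bar\rho$ and $\bar\rho\rho$ descend to $\one$ at cost $0$.
\end{lem}

\begin{proof}
Either column is the union of a tangle $T$ and its reflection. Give the
mirror height $0$, so that $T\subset D^2\times[0,1]$, and spin $T$ through a
half turn to get
\[ S=\{(x,h\cos\theta,h\sin\theta)\mid (x,h)\in T,\ 0\leq\theta\leq\pi\}. \]
The part of $\partial S$ with $\theta=0$ or $\pi$ is the given column. The
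rest is swept out by the two ends of $T$ at height $1$, and is a copy of
$\one$. Each of the two arcs of $T$ sweeps out a disk, and both disks meet
the given column. That column consists of two arcs and a circle, so it has
the same Euler characteristic as $S$.
\end{proof}

\begin{thm}\label{upper}
Let $K=K(J_1,\dots,J_k)$, and suppose that $J_1\#\cdots\#J_k$ is slice. Then
\[ g_4(kK)\leq\frac{(k-1)(k-2)}2 . \]
If $k=3$, then also $g_4(K)\leq1$.
\end{thm}

The stacking used in the proof is modelled on the vertex connected sum of
theta curves; see \cite{Tan}.

\begin{proof}
Let $\alpha_j=b(J_j)\rho_j$, with subscripts read modulo $k$. For
$i=1,\dots,k$ the knot $P(\alpha_i,\alpha_{i+1},\dots,\alpha_{i+k-1})$ is a
copy of $K$. Place these $k$ copies on the same cylinder, each below the one
before. Between two consecutive copies, the $k$ bottom connecting arcs of
the upper one face the $k$ top connecting arcs of the lower one. Facing arcs
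have opposite directions, so there are $k$ oriented saddle moves at each of
the $k-1$ interfaces.

Making one of these moves at each interface produces the connected sum $kK$.
Making the other $(k-1)^2$ moves then produces the link
$P(\beta_1,\dots,\beta_k)$, where
\[ \beta_j=\alpha_j\alpha_{j+1}\cdots\alpha_{j+k-1}. \]
Once the factor $\rho_k=\one$ is deleted, the word
$\rho_j\rho_{j+1}\cdots\rho_{j+k-1}$ alternates between $\rho$ and
$\bar\rho$ and has even length. By (\ref{central}), $\beta_j$ is therefore
the product of $b(J_1\#\cdots\#J_k)$ with a power of $\rho\bar\rho$ or of
$\bar\rho\rho$. By the hypothesis and Lemma \ref{fold}, $\beta_j$ descends
to $\one$ at cost $0$. Thus $kK$ descends to the $k$--component unlink at
cost $(k-1)^2$, and to the empty link at cost $(k-1)^2-k$. It bounds a
surface of genus $((k-1)^2-k+1)/2=(k-1)(k-2)/2$.

Now let $k=3$. A saddle move across the band $b(J_3)$ cuts the third column,
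and after the two halves are retracted we have $P(\alpha_1,\alpha_2)$.
Carry $\alpha_2$ along the band that joins it to the top of $\alpha_1$. It
arrives rotated through a half turn. A half turn does not change a rational
tangle, so the link is $P(b(J)\bar\rho\rho,\one)$ for some knot $J$. This
descends at cost $0$ to $P(b(J),\one)$, which bounds an annulus. Hence $K$
descends to the empty link at cost $1$.
\end{proof}

\section{Casson--Gordon Invariants}

Let $\Sigma(K)$ be the two--fold branched cover of $K$. To a character
$\chi\colon H_1(\Sigma(K))\to\Z/p$, Casson and Gordon attach a Witt class
$\tau(K,\chi)$ with a rational signature $\sigma_1\tau(K,\chi)$ \cite{CG}.
We identify $\Z/p$ with the field $\F_p$ and put $\omega=e^{2\pi i/p}$.
The ordinary signature of $K$ is written $\sigma(K)$, and $\sigma_J$ is the
Tristram--Levine signature function of $J$, with $\sigma_J(1)=0$.

We use two formulas from \cite{Lit}. The first is additivity:
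\begin{equation}\label{add}
\sigma_1\tau(K\#K',\chi\oplus\chi')
 =\sigma_1\tau(K,\chi)+\sigma_1\tau(K',\chi').
\end{equation}
For the second, let $K$ be the satellite of a knot $K_0$ with companion $J$
along an unknotted curve $\eta$ having linking number zero with $K_0$. The
groups $H_1(\Sigma(K))$ and $H_1(\Sigma(K_0))$ are naturally identified. If
$x$ is the class of either lift of $\eta$, then
\begin{equation}\label{sat}
\sigma_1\tau(K,\chi)=\sigma_1\tau(K_0,\chi)+2\sigma_J(\omega^{\chi(x)}).
\end{equation}
The following theorem of Gilmer relates these signatures to the
four--genus. It is valid for locally flat surfaces; see \cite{FMP}.

\begin{thm}[Theorem 1 of \cite{Gi}]\label{gilmer}
Suppose that $K$ bounds a locally flat surface of genus $g$ in $B^4$. Then
$H_1(\Sigma(K))=A_1\oplus A_2$, where $A_1$ can be generated by $2g$
elements and $A_2$ has a subgroup $B$ with $|B|^2=|A_2|$, such that
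\[ |\sigma_1\tau(K,\chi)+\sigma(K)|\leq4g \]
for every character $\chi$ of prime power order that vanishes on
$A_1\oplus B$.
\end{thm}

In particular, if $H_1(\Sigma(K))\cong\F_p^{\,2D}$, then the inequality holds
on a vector space of $\F_p$--valued characters of dimension at least $D-g$.

\subsection{Calculating the Signatures}

We first find the homology classes that enter (\ref{sat}).

\begin{lem}\label{homology}
We have $H_1(\Sigma(R))\cong\F_p^{\,k-1}$. Lifts of $\eta_1,\dots,\eta_k$ can
be chosen whose classes $x_1,\dots,x_k$ generate this group and satisfy
$x_1+\dots+x_k=0$.
\end{lem}

\begin{proof}
The knot $R$ is the connected sum of the closures of
$\rho_1,\dots,\rho_{k-1}$, so $\Sigma(R)$ is a connected sum of $k-1$ lens
spaces, each with first homology $\Z/p$. For $j<k$ the curve $\eta_j$ lies in
the $j$th summand. There it bounds a disk in the ball containing the two
closing arcs, and this disk meets each of those arcs once. The ball is
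covered by a Heegaard solid torus of the $j$th lens space, and each lift of
$\eta_j$ is isotopic to its core. Thus $x_j$ generates the $j$th summand of
the homology.

Remove the top disks of the columns from the horizontal $2$--sphere that
contains them. What remains is a planar surface, disjoint from $R$, with
boundary $\eta_1\cup\dots\cup\eta_k$. It lifts to $\Sigma(R)$, since each
$\eta_j$ has linking number zero with $R$. Take the $x_j$ to be the oriented
boundary curves of one lift.
\end{proof}

The companions will all be multiples of one knot.

\begin{lem}\label{spike}
There is a knot $E$ with $\sigma_E(\omega^{\pm1})=2$ and
$\sigma_E(\omega^a)=0$ for all other $a\in\F_p$.
\end{lem}

\begin{proof}
For $h\geq1$ let $E_h$ be a knot with Seifert matrix
$\left(\begin{smallmatrix}1&1\\0&h\end{smallmatrix}\right)$, and define
$\theta_h\in(0,\pi/3]$ by $\sin(\theta_h/2)=1/(2\sqrt h)$. The Alexander
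polynomial of $E_h$ has roots $e^{\pm i\theta_h}$. For $0\leq\theta\leq\pi$,
the signature $\sigma_{E_h}(e^{i\theta})$ is $0$ when $\theta<\theta_h$ and
$2$ when $\theta>\theta_h$. The angles $\theta_h$ decrease to zero, with
$\theta_1=\pi/3>2\pi/p$ and $\theta_h<2\theta_{h+1}$. None of them is
$2\pi/p$, because $\omega$ is not a root of the Alexander polynomial of any
knot. So for some $h$,
\[ \theta_{h+1}<2\pi/p<\theta_h<4\pi/p, \]
and we take $E=E_{h+1}\#{-E_h}$.
\end{proof}

Fix an integer $m\geq1$ and a number $\eps>0$; the case $m=1$ is enough for
the results on stable genus. Put $d=(k-1)/2$, and choose an integer
$N\geq\max(2,2mk/\eps)$. For $1\leq s\leq m$ define {\em weights}
\[ w_{s,j}=N^{(s-1)(k-1)+j-1}\quad(1\leq j<k),\qquad
   w_{s,k}=-\sum_{j<k}w_{s,j}. \]
They are chosen to have the following property. If $0\leq n_{s,j}<N$ are
integers, then
\begin{equation}\label{digits}
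\sum_{s,j}n_{s,j}w_{s,j}=0\quad\Longrightarrow\quad
n_{s,1}=\dots=n_{s,k}\ \text{ for each } s.
\end{equation}
Indeed, the sum is a combination of distinct powers of $N$ with coefficients
$n_{s,j}-n_{s,k}$. The first non--zero coefficient would be divisible by $N$
and less than $N$ in absolute value.

Let $W=\sum_{s,j}|w_{s,j}|$, and let $C$ be the maximum of
$|\sigma_1\tau(mR,\chi)|$ over the finitely many $\F_p$--valued characters.
Choose an integer
\begin{equation}\label{M}
M\geq 16p^2W(4md+C)/\eps^2 .
\end{equation}
For the rest of the paper, $K$ is the algebraically slice knot
\[ K=K_1\#\cdots\#K_m,\qquad K_s=K(Mw_{s,1}E,\dots,Mw_{s,k}E), \]
where a negative multiple of $E$ means a multiple of $-E$. Since
$\sum_jw_{s,j}=0$, Theorem \ref{upper} applies to each $K_s$.

By Lemma \ref{homology}, $H_1(\Sigma(nK))\cong\F_p^{\,2mnd}$. It is generated
by classes $x_{i,s,j}$, where $1\leq i\leq n$ numbers the copies of $K$, and
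\begin{equation}\label{relation}
x_{i,s,1}+\dots+x_{i,s,k}=0\quad\text{for all $i$ and $s$.}
\end{equation}
Let $u\colon\F_p\to\Z$ be $1$ at $\pm1$ and $0$ elsewhere, and put
\[ \phi(\chi)=\sum_{i,s,j}w_{s,j}\,u\big(\chi(x_{i,s,j})\big). \]
Formulas (\ref{add}) and (\ref{sat}) and Lemma \ref{spike} give, for every
character $\chi$,
\begin{equation}\label{signature}
|\sigma_1\tau(nK,\chi)-4M\phi(\chi)|\leq nC .
\end{equation}

\subsection{Finding a Character}

The next lemma takes the place of the row reduction in \cite{Ta}, where all
of the pivot coordinates are prescribed. Prescribing each one with a small
probability is the familiar device of Riesz products from harmonic analysis.

\begin{lem}\label{random}
Let $U$ be a finite--dimensional vector space over $\F_p$. Let
$\ell_1,\dots,\ell_t$ be non--zero linear functionals on $U$, no two of them
proportional, which span a space of dimension $r$. Let
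$f_1,\dots,f_t\colon\F_p\to\Z$ be non--constant functions, and let $Q>0$
satisfy $\sum_i\max|f_i|\leq Q$. Then for some $\chi\in U$,
\[ \Big|\sum_i f_i(\ell_i(\chi))\Big|\geq\frac{r^2}{16p^2Q}. \]
\end{lem}

\begin{proof}
Renumber so that $\ell_1,\dots,\ell_r$ is a basis of the span. The values of
these $r$ functionals can be chosen freely, and they determine the sum in
question, which we call $f$. For $i\leq r$ let $a_i$ be a point at which
$f_i$ is largest. As $f_i$ is integer--valued and not constant, $f_i(a_i)$
exceeds the mean of $f_i$ by at least $1/p$.

Given $0\leq\delta\leq1$, choose the $r$ values independently at random as
follows. With probability $\delta$ we {\em prescribe} $\ell_i=a_i$, and
otherwise we choose $\ell_i$ uniformly in $\F_p$. Write $\mathbb E_\delta$ for
the expectation. For $i\leq r$,
\[ \mathbb E_\delta f_i(\ell_i)-\mathbb E_0f_i(\ell_i)\geq\delta/p . \]
For $i>r$, the expression of $\ell_i$ in the basis involves at least two basis
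elements. The value of $\ell_i$ is uniformly distributed unless all of these
are prescribed, which happens with probability at most $\delta^2$. Hence
\[ |\mathbb E_\delta f_i(\ell_i)-\mathbb E_0f_i(\ell_i)|
   \leq2\delta^2\max|f_i| . \]
Adding, we get
$\mathbb E_\delta f-\mathbb E_0f\geq\delta r/p-2\delta^2Q$. Since
$r\leq t\leq Q$, we may take $\delta=r/(4pQ)$, and then
\[ 2\max|f|\geq\mathbb E_\delta f-\mathbb E_0f\geq\frac{r^2}{8p^2Q}.
   \qedhere \]
\end{proof}

A {\em signed permutation matrix} has exactly one non--zero entry, equal to
$\pm1$, in each row and in each column.

\begin{prop}\label{rankbound}
For every $n\geq1$ there are $n\times n$ matrices $G_1,\dots,G_m$ over
$\F_p$, each a sum of $k$ signed permutation matrices, such that
\[ \gt(nK)\geq mn(d-1)+\sum_{s=1}^m\rank G_s-\eps n . \]
\end{prop}

\begin{proof}
Let $g=\gt(nK)$. If $g\geq mnd$ then any choice of matrices will do, so
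assume that $g<mnd$. The knot $nK$ has signature zero. By Theorem
\ref{gilmer} and (\ref{signature}), there is a space $U$ of characters with
\begin{equation}\label{U}
\dim U\geq mnd-g,\qquad
4M|\phi(\chi)|\leq(4md+C)n\quad\text{for all }\chi\in U .
\end{equation}

Regard each $x_{i,s,j}$ as a linear functional on $U$, and give it {\em type}
$(s,j)$ and weight $w_{s,j}$. We count these $nmk$ functionals separately even
when some of them coincide. Sort the non--zero ones into {\em classes}, two
being in the same class if they are equal up to sign. Call a class {\em
unbalanced} if the sum of the weights of its members is not zero, and {\em
large} if it has at least $N$ members.

Let $r$ be the dimension of the span of the unbalanced classes. We claim that
$r\leq\eps n/2$. Choose a functional $\ell$ on each line spanned by a class.
The terms of $\phi$ that come from this line add up to $f_\ell(\ell(\chi))$
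for a function $f_\ell\colon\F_p\to\Z$. We have $f_\ell(0)=0$, and for
$c\neq0$ the value $f_\ell(c^{-1})$ is the total weight of the functionals
equal to $\pm c\ell$. Thus $f_\ell$ is non--constant if the line contains an
unbalanced class, and is zero otherwise. Also
$\sum_\ell\max|f_\ell|\leq nW$. Lemma \ref{random} and (\ref{U}) give
\[ 4M\cdot\frac{r^2}{16p^2nW}\leq(4md+C)n, \]
and the claim follows from (\ref{M}).

There are at most $nmk/N\leq\eps n/2$ large classes. Let $U'\subset U$ be the
subspace on which all unbalanced classes and all large classes vanish. Then
\begin{equation}\label{codim}
\dim U'\geq\dim U-\eps n .
\end{equation}

Fix $s$. By (\ref{digits}), a class that is neither unbalanced nor large has
equally many members of each of the types $(s,1),\dots,(s,k)$. There are $n$
functionals of each type in all, so the functionals outside these classes also
include equally many of each of these types, and they all vanish on $U'$.
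We can therefore divide the $x_{i,s,j}$ into $n$ groups, each having one member
of each type $(s,1),\dots,(s,k)$, so that the members of a group agree up to
sign on $U'$. Let $z_{s,1},\dots,z_{s,n}$ be representatives of the groups.
For each $j$ there is then a permutation $\pi_{s,j}$ of $\{1,\dots,n\}$ with
\[ x_{i,s,j}=\pm z_{s,\pi_{s,j}(i)}\quad\text{on }U' . \]
The relations (\ref{relation}) now say that the vector
$z_s=(z_{s,1},\dots,z_{s,n})$ satisfies $G_sz_s=0$ on $U'$, where $G_s$ is a
sum of $k$ signed permutation matrices.

The classes $x_{i,s,j}$ generate $H_1(\Sigma(nK))$, so $(z_1,\dots,z_m)$ maps
$U'$ injectively into $\ker G_1\oplus\dots\oplus\ker G_m$. With (\ref{U}) and
(\ref{codim}), this gives
\[ mnd-g-\eps n\leq\dim U'\leq mn-\sum_s\rank G_s .\qedhere \]
\end{proof}

It remains to bound the ranks. This is where we need $k$ to be odd.

\begin{lem}\label{rank}
If an $n\times n$ matrix $G$ over $\F_p$ is a sum of $k$ signed permutation
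matrices, then $\rank G\geq n/k$. If $k=3$ and $n=2$, then $\rank G=2$.
\end{lem}

\begin{proof}
The entries in a row of $G$ add up to a sum of $k$ signs. This is an odd
integer of absolute value at most $k<p$, so no row of $G$ is zero. Choose
columns of $G$ that form a basis of the column space. Every row has a
non--zero entry in one of these columns, and a column has at most $k$ non--zero
entries. Hence $k\cdot\rank G\geq n$.

Let $k=3$ and $n=2$. At least two of the three underlying permutations are
equal, and after exchanging the columns if necessary they are the identity.
If the third is also the identity, then $G$ is diagonal with no zero row.
Otherwise
\[ G=\begin{pmatrix}e&\pm1\\ \pm1&e'\end{pmatrix},\qquad
   e,e'\in\{0,2,-2\}. \]
Its determinant is $\pm1$, $\pm3$ or $\pm5$, which is not zero since $p>5$.
\end{proof}

\begin{thm}\label{main}
For every odd $k\geq3$ and every $\eps>0$ there is an algebraically slice knot
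$K$ with
\[ \frac{(k-1)(k-2)}{2k}-\eps\leq\gstt(K)\leq\gst(K)\leq
   \frac{(k-1)(k-2)}{2k}. \]
\end{thm}

With $k=3$ and $\eps<1/3$, this gives $0<\gstt(K)\leq\gst(K)\leq1/3$, and
answers the first of Livingston's questions.

\begin{proof}
Take the knot $K$ constructed above, with $m=1$. We have
$\gst(K)\leq g_4(kK)/k$, so the upper bound follows from Theorem \ref{upper}.
By Proposition \ref{rankbound} and Lemma \ref{rank}, for every $n$,
\[ \frac{\gt(nK)}{n}\geq\frac{k-3}2+\frac1k-\eps
   =\frac{(k-1)(k-2)}{2k}-\eps .\qedhere \]
\end{proof}

\begin{cor}
The values of $\gst$ are dense modulo one, and so are the values of $\gstt$.
In particular, there is no positive integer $q$ such that either invariant
always lies in $\frac1q\Z$.
\end{cor}

\begin{proof}
Apply Theorem \ref{main} with $\eps<1/k$. Since $(k-3)/2$ is an integer, each
stable genus of $K$ has fractional part in $(0,1/k]$. The stable genus of $jK$
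is $j$ times that of $K$, so the values on the multiples of $K$ come within
$1/k$ of every point of $\mathbb R/\Z$. Now let $k$ increase.
\end{proof}

\subsection{Example: Three Columns}

Take $k=3$ and $p=7$. The knot $A$ is then $5_2$, up to mirror image. In Lemma
\ref{spike} we have $h=1$, so $E$ can be taken to be the connected sum of
$5_2$ with a trefoil of the opposite signature. For $m=1$ our knot is
\[ K=K\big(ME,\ MNE,\ -M(N+1)E\big), \]
a satellite of $5_2\#{-5_2}$. For any $m$ we can find the four--genus of the
first few multiples exactly. The case $m=1$ of the next result answers the
second of Livingston's questions.

\begin{cor}
For every $m\geq1$ there is an algebraically slice knot $K$, of infinite order
in the smooth and topological concordance groups, such that
\[ g_4(K)=m,\qquad g_4(2K)=2m,\qquad g_4(3K)=m . \]
The same equalities hold for $\gt$.
\end{cor}

\begin{proof}
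Carry out the construction with $k=3$, $p=7$ and $\eps=1/4$. Theorem
\ref{upper} gives $g_4(K_s)\leq1$ and $g_4(3K_s)\leq1$ for each $s$. By
subadditivity, $g_4(K)\leq m$, $g_4(2K)\leq2m$ and $g_4(3K)\leq m$.

Here $d=1$, so Proposition \ref{rankbound} reads
\[ \gt(nK)\geq\sum_{s=1}^m\rank G_s-\frac n4 . \]
By Lemma \ref{rank}, each $G_s$ has rank at least $1$, $2$ and $1$ when $n$ is
$1$, $2$ and $3$ respectively. In these three cases $n/4<1$, and since genus is
an integer the lower bounds meet the upper bounds. Finally, for every $n$ we
have $\gt(nK)\geq n(m/3-1/4)>0$, so no multiple of $K$ is topologically slice.
\end{proof}

\end{document}
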